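\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\BN}{\mathcal{M}^r_{g,g-1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{Reducible Brill--Noether loci in degree $g-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haburcak and Teixidor i Bigas found two, and for most $r$ three, components of the Brill--Noether locus $\BN$ in genus $g=\binom{r+2}{2}$. One of them has codimension $\binom{r+1}{2}$ and consists of curves with an $r$-dimensional theta-characteristic. We show that such a component exists for all $g$ between $(\frac16+o(1))r^2$ and $\binom{r+2}{2}$, which is asymptotically the whole possible range. We also prove that $\BN$ is reducible for $Cr\le g\le\binom{r+2}{2}+\frac r{12}$, and that it has at least $C^{-1}\min(g/r,r^2/g)$ components, where $C$ is an absolute constant.
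\end{abstract}

\maketitle

\section*{Introduction}

The smooth complex curves of genus $g$ that carry a $g^r_d$ form the Brill--Noether locus $\M^r_{g,d}\subset\M_g$. If $\rho=g-(r+1)(g-d+r)$ is negative, its components have codimension at most $-\rho$ \cite{St}. The locus is irreducible when $\rho=-1$ \cite{EH89}, but in general little is known about its components; see \cite{Vogt} for a survey.

In degree $g-1$ it contains the locus $T^r_g$ of curves having a theta-characteristic with at least $r+1$ sections. Harris \cite{H} showed that a pair $(C,L)$ with $L^2=K_C$ and $h^0(L)=r+1$ moves in a family of codimension at most $\binom{r+1}{2}$. Farkas \cite{F} conjectured that the space of such pairs has a component of exactly this codimension for $g\ge\binom{r+2}{2}$. Benzo proved this in \cite{B1}, and lowered the bound to $\lfloor(r^2+10r+1)/4\rfloor$ in \cite{B2}. Haburcak and Teixidor i Bigas \cite{HT} gave another proof of the conjecture. They deduced that for $r\ge3$ and $g=\binom{r+2}{2}$ the locus $\BN$ has a component inside $T^r_g$ and a component outside it, and that it has at least three components if $r\ne4,6$.

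We extend these results from a single genus to a wide range. A component of a space of pairs $(C,L)$ need not give a component in $\M_g$, because $C$ may carry a second line bundle that deforms in a larger family. Most of our work therefore goes into controlling \emph{all} line bundles of degree $g-1$ on the curves that we construct.

\begin{theoremintro}\label{thm1}
Let $\varepsilon>0$, let $r$ be large in terms of $\varepsilon$, and suppose that
\[(\tfrac16+\varepsilon)r^2\le g\le\tbinom{r+2}{2}.\]
Then $T^r_g$ has a component of codimension $\binom{r+1}{2}$ in $\M_g$ which is also a component of $\BN$. The locus $\BN$ has another component, whose general curve has no theta-characteristic of positive dimension.
\end{theoremintro}

The upper bound on $g$ is sharp, since $-\rho<\binom{r+1}{2}$ beyond it. The constant $\frac16$ is sharp, since we need $3g-3\ge\binom{r+1}{2}$. Reducibility persists on both sides of this interval.

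\begin{theoremintro}\label{thm2}
There is an absolute constant $C$ such that $\BN$ is reducible whenever
\[Cr\le g\le\tbinom{r+2}{2}+\tfrac r{12}.\]
If $r$ is large in terms of $\varepsilon$ and $(\frac14+\varepsilon)r^2\le g<\binom{r+2}{2}$, it has components of three different dimensions.
\end{theoremintro}

Finally, the number of components is unbounded.

\begin{theoremintro}\label{thm3}
There is an absolute constant $C$ such that, for $g\ge 2r+1$, the components of $\BN$ have at least $C^{-1}\min(g/r,\,r^2/g)$ different dimensions.
\end{theoremintro}

For $g$ near $r^{3/2}$ this gives on the order of $\sqrt r$ components. Our constants are not effective. We do not determine the exact lower endpoint in Theorem~\ref{thm1}, and we leave open the question of reducibility outside the interval in Theorem~\ref{thm2}.

We build curves from twice-marked pieces of bounded genus. This is the strategy used by Pflueger \cite{P} to find components of expected dimension in spaces of linear series. Components of expected dimension over Hurwitz spaces are constructed in \cite{BH}. The new ingredient here is a supply of pieces on which every line bundle can be bounded (Section~\ref{sec:pieces}). We obtain them from Gao's Ax--Schanuel theorem \cite{Gao}, by the kind of argument that Zilber \cite{Z} used for tori.

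\section{Background}\label{sec:background}

We put $n=r+1$ throughout, and we often write line bundles additively. On a curve of genus $h$, $\Theta\subset\Pic^{h-1}$ denotes the divisor of effective classes.

\subsection{Theta-characteristics and vanishing at a point}
Let $(C,q)$ be a smooth pointed curve of genus $g$, and let $L\in\Pic^{g-1}(C)$. The \emph{type} of $L$ is the set $S\subset\ZZ$ of orders at $q$ of the meromorphic sections of $L$ that are regular elsewhere. Let $a_1,\dots,a_\ell$ and $b_1,\dots,b_\ell$ be the vanishing orders at $q$ of $H^0(L)$ and $H^0(K-L)$. By Riemann--Roch, $S$ is obtained from $\ZZ_{<0}$ by removing the $-b_i-1$ and adding the $a_i$. Put
\[\lambda_j(S)=\#\{i\in S:i\ge j\}-\max(0,-j),\qquad w(S)=\sum_j\lambda_j(S)=\sum_i(a_i+b_i+1).\]
We call $w(L)=w(S)$ the \emph{weight} of $L$. It is the ramification weight of $|L(Nq)|$ at $q$ for $N\ge g$, so it is upper semicontinuous. If $h^0(L)\ge n$, then $w(L)\ge n^2$.

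If $L$ is a theta-characteristic, its type is determined by $A=\{a_1,\dots,a_\ell\}$. We denote it by $S_A$ and put $c(A)=\sum a_i$. Exactly one of $i$ and $-i-1$ lies in $S_A$, for each $i$. As in \cite{Mum}, $H^0(L(Nq))$ is a maximal isotropic subspace of $L(Nq)/L(-Nq)$ for the residue pairing. The maximal isotropic subspaces of type $S_A$ form a Schubert cell of codimension $c(A)$ in the orthogonal Grassmannian.

\subsection{Limit linear series on chains}\label{sec:chains}
For a twice-marked curve $(X,p,q)$ of genus $h$ we write $z=\OO_X(p-q)$. An \emph{index} of $M\in\Pic^{h-1}(X)$ is an integer $j$ with $M+jz\in\Theta$. For a finite interval $I\subset\ZZ$ we put
\[w_I(M)=\sum_{j\in I}h^0(M+jz).\]
Suppose that no two indices of $M$ are consecutive, and that $i$ is not an index. Then $M((i+1)p-iq)$ has a unique section $\phi_i$, up to a scalar. As a meromorphic section of $M$ it has
\begin{equation}\label{eq:phi}
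\operatorname{ord}_p\phi_i=-i-1,\qquad \operatorname{ord}_q\phi_i=\pi(i):=\begin{cases}i+1&\text{if $i+1$ is an index,}\\ i&\text{otherwise.}\end{cases}
\end{equation}
In the first case we say that $M$ \emph{raises} $i$.

A \emph{chain} is obtained from curves $(X_\nu,p_\nu,q_\nu)$, $1\le\nu\le\ell$, by gluing $q_\nu$ to $p_{\nu+1}$. It is marked at $p=p_1$ and $q=q_\ell$. A degenerating line bundle $L$ of degree $g-1$ has a limit $(M_\nu)\in\prod\Pic^{g(X_\nu)-1}(X_\nu)$. A suitable extension of $L(jp-jq)$ restricts on the chain to a sheaf filtered by the $M_\nu+jz_\nu$. Hence $h^0(L)\ge n$ implies
\begin{equation}\label{eq:chain}
\sum_\nu h^0(M_\nu+jz_\nu)\ge n-|j|\qquad\text{for all }j.
\end{equation}
The chains form a smooth subvariety of the deformation space, so we obtain the following.

\begin{lemma}\label{lem:codim}
Let $Z$ be a component of $\BN$ whose preimage in $\M_{g,2}$ has a chain $C_0$ in its closure. Then $\codim Z$ is at least the codimension at $C_0$, among chains with components of the same genera, of those admitting line bundles that satisfy \eqref{eq:chain}.
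\end{lemma}

\section{Twice-marked curves with few special line bundles}\label{sec:pieces}

We need pieces of three kinds. They lead to theta-characteristics (T), to components of expected dimension (N), and to curves with a pencil of degree $k$ (P).

\begin{prop}\label{prop:piece}
For each $h\ge2$ there is an integer $R$ with the following property. Let $0<j_1<\dots<j_s$ be integers such that $1,j_1,\dots,j_s$ satisfy no nontrivial linear relation with integer coefficients of absolute value at most $R$. Assume one of:
\begin{itemize}
\item[(T)] $s=3h-2$ and $j_1/j_s>1-1/R$;
\item[(N)] $s=4h-2$, $j_h/j_s<1/R$ and $j_{h+1}/j_s>1-1/R$;
\item[(P)] $s=3h-2$, and $k>Rj_s$ is an integer with no prime factor $\le R$.
\end{itemize}
Let $\mathcal B$ be the moduli space of quadruples $(X,p,q,M)$ with $X$ of genus $h$ and $M\in\Pic^{h-1}(X)$, where $M$ is an even theta-characteristic in case (T) and $z$ has order $k$ in case (P). In each case $\dim\mathcal B=s+1$. Then there is a point of $\mathcal B$, with $z$ of infinite order in cases (T) and (N), such that:
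\begin{itemize}
\item[(a)] The classes $x_i=M+j_iz$ are smooth points of $\Theta$, and the conormal lines at these points span $H^0(K_X)$. The $s$ equations $x_i\in\Theta$ have independent differentials on $\mathcal B$.
\item[(b)] The only effective classes in $M+\ZZ z$ are the $x_i$ and, in case (T), the $K-x_i=M-j_iz$.
\item[(c)] If $M'$ lies neither in $M+\ZZ z$ nor in $K-M+\ZZ z$, then $\sum_{\gamma\in\ZZ z}h^0(M'+\gamma)$ is at most $3h-2$ in case (T), and at most $2h-2$ in cases (N) and (P).
\end{itemize}
\end{prop}

The idea is that unrelated multiples of $z$ behave like generic points. We first treat generic points.

\begin{lemma}\label{lem:generic}
Let $s,h\ge2$. Let $(X,p,q,\theta,x_1,\dots,x_s,f_1,\dots,f_e)$ be generic over $\overline\QQ$, where $\theta$ is an even theta-characteristic, $x_i\in\Theta$ and $f_l\in\Pic^0(X)$. Put $y_i=x_i-\theta$. Let $\Gamma\subset\Pic^0(X)$ be a torsion-free subgroup in which $z$, the $y_i$ and the $f_l$ generate a subgroup of finite index.
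\begin{itemize}
\item[(i)] The effective classes in $\theta+\Gamma$ are the $\theta\pm y_i$.
\item[(ii)] If $M'\notin\theta+\Gamma$, then $\sum_{\gamma\in\Gamma}h^0(M'+\gamma)\le3h-2$. The same sum over a subgroup of $\Gamma$ that contains none of the $y_i+y_j$, $i\le j$, is at most $2h-2$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with a claim in genus $2$: \emph{if $M'+\gamma$ is effective for at least three $\gamma\in\Gamma$, then there is $\gamma_0\in\Gamma$ such that all these $\gamma$ lie among the $\gamma_0\pm y_i$.}

In genus $2$ the point $z$ is generic in $\Pic^0$, so we count it among the $f_l$. Choose $N$-th roots of the $y_i$ and $f_l$ that generate a group containing $\Gamma$. The preimage of $\Theta-\theta$ under multiplication by $N$ is irreducible, so the data together with these roots still form an irreducible family.

We specialize $X$ to the rational curve with cusps at $0$ and $\infty$. Its $\Pic^1$ is $\CC^2$, with $\Theta=\{(u,1/u)\}$, and the origin is an even theta-characteristic. Multiplication by an integer is \'etale on the relative Jacobian. So we may let $\theta$ tend to the origin, $y_i$ to $(u_i,1/u_i)$, $f_l$ to $(v_l,v_l')$, and the roots to the roots of these vectors, where $u_i,v_l,v'_l$ are independent variables. An element $\gamma$ then tends to $(\ell_\gamma(u,v),\ell_\gamma(1/u,v'))$, where $\ell_\gamma$ is a rational linear form that determines $\gamma$.

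The limit of $M'$ is a torsion-free sheaf. If it is not invertible, it comes from a partial normalization, and then at most one twist by $\Gamma$ has a section. So it is invertible, and the effective twists give distinct elements $U_a$ of some field, with
\[U_a-U_b=\ell_{ab}:=\ell_{\gamma_a-\gamma_b}(u,v),\qquad U_a^{-1}-U_b^{-1}=\ell'_{ab}:=\ell_{\gamma_a-\gamma_b}(1/u,v').\]
Thus $U_aU_b=-\ell_{ab}/\ell'_{ab}$. Hence $U_a=(U_aU_b-U_aU_c)/\ell_{bc}$ lies in the fraction field of the factorial ring $\CC[u^{\pm1},v,v']$. By the two displayed equations, all the $U_a$ have the same poles and the same zeros. So $U_a/U_b$ is a unit, and $\ell_{ab}/\ell'_{ab}$ is a unit times a square. Each of $\ell_{ab},\ell'_{ab}$ is a unit or a prime, so their quotient is a unit. Therefore each $U_a$ is a monomial, and since the differences are linear, $U_a=c_au_{i(a)}$. The second equation now says that $(c_a-c_a^{-1})/u_{i(a)}$ is independent of $a$. A nonzero value would allow only two $U_a$. So $c_a=\pm1$, which proves the claim.

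For general $h$, specialize $X$ to a chain made of a curve $X_1$ of genus $2$ and $h-2$ elliptic curves. We let $\theta$ become even on each component, and we let the component of each $x_i$ on $X_1$ be effective. The data are otherwise generic. Then $\Gamma$ injects into each $\Pic^0(X_\nu)$, and
\[h^0(M'+\gamma)\le\sum_\nu h^0(M'_\nu+\gamma_\nu).\]
Each elliptic curve contributes at most $1$ to the sum over $\Gamma$. It contributes nothing if $M'=\theta$, because $\Gamma$ is torsion-free. With the claim, this gives (i).

For (ii), we are done unless $X_1$ contributes at least $3$. Otherwise, apart from a total of at most $h-2$, all contributions come from elements $\gamma_0\pm y_i$, each counted once. Suppose that $M'+\gamma_0+y_i$ or $M'+\gamma_0-y_i$ is effective. As $M'+\gamma_0\ne\theta$, this confines $x_i$ to a proper closed subset of $\Theta$ determined by $(X,\theta,M'+\gamma_0)$. The $x_i$ are independent generic points of $\Theta$, and $M'+\gamma_0$ has transcendence degree at most $h$ over $(X,\theta)$. So this happens for at most $h$ values of $i$, which gives the bound $2h+(h-2)$. In a subgroup as in the statement only one of the two signs can occur, which gives $h+(h-2)$.
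\end{proof}

Let $\mathfrak A\to\mathcal A$ be the universal principally polarized abelian variety of dimension $h$, with a level structure, and let $\mathfrak A^{[d]}$ be its $d$-th fibre power. It is uniformized by $\CC^{hd}\times\mathfrak H_h$. We use \cite[Theorem~1.1]{Gao}: if $\mathcal Z$ is an irreducible analytic germ in the graph of the uniformization, and $Y\subset\mathfrak A^{[d]}$ is the smallest bi-algebraic subvariety containing its image, then
\begin{equation}\label{eq:AS}
\dim\mathcal Z^{\mathrm{Zar}}\ge\dim\mathcal Z+\dim Y.
\end{equation}
Such a $Y$ lies over a bi-algebraic subvariety $B\subset\mathcal A$. Up to a finite cover of $B$, it is the translate of an abelian subscheme by a torsion section and by a constant section of the isotrivial part \cite{Gao}.

\begin{lemma}\label{lem:AS}
For $m\ge1$, let $F_m\subset\mathfrak A$ be an irreducible curve, let $z_m\in F_m$, and let $e^m\in\ZZ^d$. Assume that the images of the $z_m$ in $\mathcal A$ converge to an abelian variety with endomorphism ring $\ZZ$. Assume also that for each nonzero $a\in\ZZ^d$ we have $(a\cdot e^m)z_m\ne0$ for all large $m$. Let $W\subset\mathfrak A^{[d]}$ be a closed subvariety containing $(e^m_1z,\dots,e^m_dz)$ for all $m$ and all $z\in F_m$. Then $\dim W\ge(d-1)h+1$. If the $F_m$ consist of torsion points, then $\dim W\ge dh+1$.
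\end{lemma}

\begin{proof}
The universal vector extension $\mathfrak E\to\mathfrak A$ has local coordinates $(\tau,\beta)$, where $\beta=(\beta',\beta'')\in\CC^{2h}$ maps to $\beta'+\tau\beta''$. The connection given by $d\beta$ is algebraic. So $\mathfrak E^{[d]}\times\PP^{d-1}$ carries an algebraic foliation along whose leaves $c\in\PP^{d-1}$ is constant and $(d\beta_1,\dots,d\beta_d)\in c\otimes\CC^{2h}$. A leaf maps to $\mathfrak A^{[d]}$ with fibres of dimension $h$.

Let $\Sigma$ be the set of points at which the leaf meets the preimage of $W$ in dimension at least $h+1$. This set is Zariski closed. Indeed, the jets of the leaves vary algebraically, and a local ring has dimension at least $\delta$ if and only if its Hilbert--Samuel function is at least that of a regular local ring of dimension $\delta$.

Each $z_m$ gives a point of $\Sigma$ with $c=[e^m]$. Take a very general point $(y_1,\dots,y_d,c)$ of a component of $\Sigma$ that contains infinitely many of these. By our assumptions, its abelian variety has endomorphism ring $\ZZ$, the images of the $y_i$ in it are linearly independent over $\ZZ$, and so are the $c_i$. Through this point we get a one-dimensional germ $\mathcal Z$ over $W$, on which the logarithms of the $y_i$ have the form
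\[c_i\omega+\alpha_i'+\tau\alpha_i''\]
with constants $\alpha'_i,\alpha''_i$ and a function $\omega$ with values in $\CC^h$. With $Y$ and $B$ as above, it follows that $\dim\mathcal Z^{\mathrm{Zar}}\le\dim W+\dim B+h$.

We claim that $Y$ is the full preimage of $B$. Suppose not. If $\dim B>0$, there is no isotrivial part, so the $y_i$ satisfy an integer relation, which is false. If $B$ is a point, some $\sum a_iy_i$ with $a\ne0$ is constant on $\mathcal Z$. Since $a\cdot c\ne0$, this makes $\omega$, and hence $\mathcal Z$, constant. So $\dim Y=\dim B+dh$, and \eqref{eq:AS} gives the first bound.

In the torsion case we use instead the foliation $d\beta_1=\dots=d\beta_d=0$ on $\mathfrak E^{[d]}$, and the points where a leaf meets the preimage of $W$ in positive dimension. The same argument applies with $\omega=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:piece}]
It is enough to take a sequence of data of one kind, indexed by $m$ and with $R\to\infty$, and to find the required point for some $m$. In cases (N) and (P) we also carry along an even theta-characteristic $\theta$.

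\emph{Step 1: property (a).} Fix a very general $(X_0,p_0,q_0,\theta_0)$. For nearby curves, write $[\alpha]\in\Pic^0(X)$ for the point with real period coordinates $\alpha\in\RR^{2h}$, and write $z=[\beta]$. The vector $\beta$ records the periods of the differential of the third kind with imaginary periods. Periods are local coordinates on spaces of differentials, so $\beta$ is a submersion (compare \cite{GK}). Its fibres are complex manifolds of dimension $2h-1$. We use local coordinates $(\xi,\beta)$, with $\xi\in\CC^{2h-1}$ holomorphic along the fibres and with our point at $(0,\beta_0)$.

Let $\vartheta$ be the theta function. For a smooth point $x=\theta_0+[\alpha]$ of $\Theta$, let $\psi_x(\xi,v)$ be the differential at the origin of $\vartheta(\theta+[\alpha+v])$, evaluated on the curve $(\xi,\beta_0)$. It is a complex linear form on $\CC^{2h-1}\oplus H^1(\OO_{X_0})$, and it restricts to a conormal vector on the second summand.

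These forms have no common zero other than $0$. Indeed, suppose that $\psi_x(\xi,v)=0$ for all $x$, and let $\dot\tau$ be the derivative of the period matrix along $\xi$. Then
\[\dot\tau\cdot\partial_\tau\vartheta+(\dot\tau\alpha''+v)\cdot\nabla\vartheta=0\quad\text{on }\Theta.\]
Applying $\bar\partial$ along $\Theta$ gives $(\nabla\vartheta)^{t}\,\dot\tau(\operatorname{Im}\tau)^{-1}\bar u=0$ for all $u$ with $\nabla\vartheta\cdot u=0$. The Gauss map of $\Theta$ is dominant, so $\dot\tau=0$, and then $v=0$. By the infinitesimal Torelli theorem, $\xi$ moves only $p$ and $q$. Since it fixes $z$, it is zero.

Choose general points $x_i^0=\theta_0+[\alpha_i]$ of $\Theta$. Any $3h-1$ of the forms $\psi_{x_i^0}$ are independent. Any $2h-1$ of them are independent on the first summand, and any $h$ on the second.

By Weyl's criterion, $(\beta,j_1\beta,\dots,j_s\beta)$ becomes equidistributed modulo $1$ as $m\to\infty$, when $\beta$ ranges over $\RR^{2h}/\ZZ^{2h}$. In case (P) the same holds when $\beta$ ranges over the $k$-torsion points, and the proportion of these with order less than $k$ tends to $0$. So we can choose $\beta_m\to\beta_0$, of order $k$ in case (P), with $j_i\beta_m\to\alpha_i$ modulo $1$. We use the following charts of $\mathcal B$:
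\[\begin{array}{lll}
\text{(T)}&\beta=\beta_m+v/j_s,&M=\theta;\\
\text{(N)}&\beta=\beta_m+(v-v')/j_s,&M=\theta+[v'];\\
\text{(P)}&\beta=\beta_m,&M=\theta+[v].
\end{array}\]
In these charts the equations $x_i\in\Theta$ converge in $C^1$ to equations that vanish at the origin. The limit equations have differentials $\psi_{x^0_i}(\xi,v)$, except that $v'$ replaces $v$ for $i\le h$ in case (N). These differentials are independent.

For large $m$ the equations therefore define a smooth curve $F_m\subset\mathcal B$ passing close to the origin, along which (a) holds. The common kernel of the limit differentials has $v\ne0$ in case (T) and $v\ne v'$ in case (N). So in these cases $\beta$ is not constant on $F_m$. Choose a point of $F_m$ that is generic over $\overline\QQ$ and tends to the origin as $m\to\infty$. There $z$ has infinite order in cases (T) and (N). The map $(X,p,q)\mapsto(\Pic^0(X),z)$ is an immersion near our point, and the conormal lines span, so $F_m$ maps to a curve in $\mathfrak A$.

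\emph{Step 2: properties (b) and (c).} Suppose that (b) or (c) fails at the chosen point for all large $m$. The failure is witnessed by a line bundle $M'$ and by lower bounds for $h^0(M'+\gamma_a)$, for a bounded number of $\gamma_a\in\ZZ z$. We may assume that the number of the $\gamma_a$ and the lower bounds do not depend on $m$.

Put $y_i=x_i-\theta$. Consider the following elements of $\ZZ z$: the $\gamma_a$, the point $z$, and either the $y_i$ in case (T), or the $y_i-y_1$ with $i>1$ in the other cases. After passing to a subsequence, each integer relation among them holds for all large $m$ or fails for all large $m$. The relations that hold define an abelian group $\Gamma$, of some rank $d$. By our hypotheses on the $j_i$ and $k$, this group is torsion-free, and the listed elements other than the $\gamma_a$ are independent in it. Let $e$ be the corank of their span.

Let $\mathcal X$ be the space of tuples $(X,p,q,\theta,x_1,\dots,x_s)$ with $x_i\in\Theta$, together with a homomorphism $\Gamma\to\Pic^0(X)$ that sends those independent elements to the points of the same name. It is finite \'etale over the space of data in Lemma~\ref{lem:generic}, so
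\[\dim\mathcal X=3h-1+s(h-1)+eh=\begin{cases}(d-1)h+1&\text{in cases (T) and (N),}\\ dh+1&\text{in case (P).}\end{cases}\]
Each large $m$ gives a point of $\mathcal X$ together with a line bundle $M'$. Passing to a subsequence, we may assume that these pairs lie in an irreducible variety $W^+$ over $\overline\QQ$, and that no proper closed subset over $\overline\QQ$ contains infinitely many of them.

A basis of $\Gamma$ gives a map $W^+\to\mathfrak A^{[d]}$ that factors through $\mathcal X$. Our points are generic on the $F_m$, so Lemma~\ref{lem:AS} applies to the closure of the image. That closure thus has dimension at least $\dim\mathcal X$, and $W^+$ dominates a component of $\mathcal X$.

At the generic point of $W^+$ the lower bounds for $h^0(M'+\gamma_a)$ still hold. If it was (c) that failed, then $M'$ lies neither in $x_1+\Gamma$ nor in $K-x_1+\Gamma$ there, since such a relation would hold on all of $W^+$. We now apply Lemma~\ref{lem:generic}, to $\Gamma$ in case (T), and to $\Gamma\oplus\ZZ y_1$ with its subgroup $\Gamma$ in the other cases. This gives a contradiction.
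\end{proof}

\section{Existence of theta-characteristics with sections}

\begin{defn}
Let $A\subset\ZZ_{\ge0}$ be finite. We say that $(g,A)$ is \emph{realized} if there is a smooth pointed curve $(C,q)$ of genus $g$, with a theta-characteristic of type $S_A$, such that:
\begin{itemize}
\item[(E1)] no line bundle of degree $g-1$ on $(C,q)$ has weight greater than $w(S_A)$;
\item[(E2)] the locus of all triples $(C',q',L')$ with $\deg L'=g-1$ and $w(L')\ge w(S_A)$ has dimension at most $3g-2-c(A)$ at every point over $(C,q)$.
\end{itemize}
\end{defn}

For example, an elliptic curve with its trivial bundle realizes $(1,\{0\})$.

\begin{prop}\label{prop:glue}
\begin{itemize}
\item[(1)] If $(g_1,A_1)$ and $(g_2,A_2)$ are realized and $A_1\cap A_2=\emptyset$, then $(g,A)=(g_1+g_2,A_1\cup A_2)$ is realized.
\item[(2)] Let $(g_1,A_1)$ be realized. Let $M$ be a theta-characteristic without consecutive indices on a curve $(X,p,q)$ of genus $h$. Put $g=g_1+h$ and $I=\{j:|j|<g\}$. Assume that every index $j\in[-g,g]$ satisfies $h^0(M+jz)=1$, $j-1\in S_{A_1}$ and $j\notin S_{A_1}$, and let $c$ of these indices be positive. Assume that $w_I$ attains its maximum on $\Pic^{h-1}(X)$ at $M$, and that the quadruples attaining this value form a locus of dimension at most $3h-1-c$ at every point over $(X,p,q)$. Then $(g,A)$ is realized, where $S_A$ is obtained from $S_{A_1}$ by replacing each such $j-1$ by $j$.
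\end{itemize}
\end{prop}

\begin{proof}
Let $(C_\nu,q_\nu,L_\nu)$ realize $(g_\nu,A_\nu)$. In case (1), let $X=\PP^1$, with three points $p_1,p_2,q$ and with $M=\OO(-1)$. In case (2), put $p_1=p$. Let $C_0$ be obtained by gluing each $q_\nu$ to $p_\nu$. Let $T$ be the base of a versal deformation of $(C_0,q)$, and let $\Delta\subset T$ be the locus where all nodes persist. Note that
\[\begin{array}{lll}
w(S_A)=w(S_{A_1})+w(S_{A_2}),&c(A)=c(A_1)+c(A_2)&\text{in case (1)},\\
w(S_A)=w(S_{A_1})+w_I(M),&c(A)=c(A_1)+c&\text{in case (2)}.
\end{array}\]
We fix a large integer $N$.

\emph{Step 1: bounding all line bundles.} Let $L'$ be a line bundle of degree $g-1$ on a smooth curve that degenerates to a point of $\Delta$. Let $L'_\nu$ and $M'$ be its limits on $C_\nu$ and $X$, of degrees one less than their genera. We regard the $X$-aspect $V$ of the limit of $|L'(Nq)|$ as an $N$-dimensional space of meromorphic sections of $M'$. Let $S'$ consist of its orders at $q$ and of all integers less than $-N$. Then $w(L')\le w(S')$.

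By the compatibility condition for limit linear series \cite{EH86}, $V$ has a basis with orders at $p_\nu$ at least $-i-1$, for $N$ distinct elements $i$ of the type of $L'_\nu$. In case (1), the Wronskian of $V$ has degree $-N^2$. It has order $w(S')-N^2$ at $q$ and order at least $-w(L'_\nu)$ at $p_\nu$. Hence
\begin{equation}\label{eq:w1}
w(S')\le w(L'_1)+w(L'_2).
\end{equation}
In case (2), the sections with order at least $-j$ at $p$ have codimension at most $h^0(L'_1(-jq_1))$ in $V$. So the sections with order at least $j$ at $q$ form a space of dimension at most $h^0(L'_1(-jq_1))+h^0(M'+jz)$. Moreover $\lambda_j(S')=0$ for $|j|\ge g$. This is because both $V$ and its annihilator under the residue pairing at $q$, which is the aspect of $|(K-L')(Nq)|$, are linear series of degree $g-1+N$. Summing over $j\in I$ gives
\begin{equation}\label{eq:w2}
w(S')\le w(L'_1)+w_I(M').
\end{equation}

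The relative Picard scheme is proper over $T$. So \eqref{eq:w1} and \eqref{eq:w2} give (E1) for all smooth curves near $C_0$. They also show that if $w(S')\ge w(S_A)$ at a point of $\Delta$ near $C_0$, then every term on the right is maximal. By hypothesis, the points of the Picard scheme over $\Delta$ where this happens form a locus of dimension at most $\dim\Delta-c(A)$. As $\Delta$ is a complete intersection in $T$, (E2) follows for all smooth curves near $C_0$.

It remains to find a smooth curve near $C_0$ with a theta-characteristic of type $S_A$. The $L_\nu$ and $M$ deform to a theta-characteristic $L$ on the smooth fibres. Extend it over $T$ with degree $0$ on the $C_\nu$. Let $G\to T$ be the orthogonal Grassmannian bundle of $L(Nq)/L(-Nq)$. Let $\overline T\subset G$ be the closure of the section given by $H^0(L(Nq))$ on the smooth fibres.

\emph{Step 2: points of $\overline T$ over $C_0$.} Use local coordinates $\zeta$ at $q_\nu$ and $u$ at $p_\nu$, and trivialize the theta-characteristics by $\sqrt{d\zeta}$ and $\sqrt{du}$. Write $S=S_{A_\nu}$. Let $U_\nu$ be the Schubert cell of maximal isotropic subspaces $E\subset\CC((u))$ that contain $u^g\CC[[u]]$ and have orders $\{-i-1:i\in S\}$. Such an $E$ has a unique topological basis
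\[u^{-i-1}+\sum_{j\notin S,\ j<i}E_{ij}u^{-j-1}\qquad(i\in S).\]
Isotropy means that $E_{ij}=-E_{-j-1,-i-1}$, so $U_\nu\cong\CC^{c(A_\nu)}$. Given $E_\nu\in\overline{U_\nu}$ for each $\nu$, let $V(E)$ be the space of sections of $M(Nq)$, meromorphic at the $p_\nu$, whose expansions there lie in the $E_\nu$. It has dimension $N$. We claim that $(C_0,V(E))\in\overline T$. By continuity we may assume that $E_\nu\in U_\nu$.

On a pointed curve with a theta-characteristic close to $(C_\nu,q_\nu,L_\nu)$, the sections regular away from the marked point have a basis
\[\eta_i=\zeta^i+\sum_{j\notin S}\xi_{ij}\zeta^j\qquad(i\in S),\]
where $\xi_{ij}=-\xi_{-j-1,-i-1}$ by the residue theorem. The $\xi_{ij}$ with $j<i$ define a holomorphic map from the deformation space to $\CC^{c(A_\nu)}$. Its zero fibre consists of points of type $S$, so it has codimension $c(A_\nu)$ by (E2). The map is therefore open at the origin. For small $t\ne0$ we can thus choose deformations, tending to the trivial one, with $\xi_{ij}=(-t^2)^{i-j}E_{ij}$ for $j<i$.

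Plumb them to $X$ by $\zeta u=-t^2$ and $\sqrt{d\zeta}=(t/u)\sqrt{du}$. On a fixed circle around $p_\nu$ in $X$, the section $\eta_i/(t(-t^2)^i)$ tends to the $i$-th basis vector of $E_\nu$ as $t\to0$. If $\sigma$ is a section of $L(Nq)$ on the plumbed curve, then $\sigma\eta_i$ is a holomorphic differential on the $C_\nu$-side of the circle. So its integral over the circle vanishes. It follows that every limit of $H^0(L(Nq))$ has expansions in $E_\nu^\perp=E_\nu$. By dimension this limit is $V(E)$, which proves the claim.

\emph{Step 3: choosing $E$.} We show that some $V(E)$ lies in the Schubert variety $\Omega$ which is the closure of the cell of type $S_A$.

In case (2), let $E$ be spanned by $u^g\CC[[u]]$ and by the sections $\phi_i$ of \eqref{eq:phi} with $i\in S_{A_1}$ and $i\ge-g$. For $i,i'\in S_{A_1}$ we have $i+i'\ne-1$. The differential $\phi_i\phi_{i'}$ is regular at $p$ if $i+i'\le-2$, and at $q$ if $i+i'\ge0$. So its residue at $p$ vanishes, and $E\in U_1$. The space $V(E)$ contains these $\phi_i$, whose orders at $q$ are the elements of $S_A$ that are at least $-g$. Hence $V(E)\in\Omega$.

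In case (1), $E_1\oplus E_2$ gives a maximal isotropic subspace of the direct sum of two copies of $u^{-g}\CC[[u]]/u^g\CC[[u]]$. The images of the spaces $H^0(\PP^1,M(gp_1+gp_2-jq))$ form a complete isotropic flag in this sum. The condition $V(E)\in\Omega$ is the Schubert condition given by $A$ for this flag. By \cite[\S6]{Pr}, the Schubert classes are the Schur functions $P_A$, where a zero part is ignored and $q_i$ stands for the $i$-th Chern class of the dual tautological bundle. Pullback under direct sum is then the coproduct. So the intersection number of $\overline{U_1}\times\overline{U_2}$ with our condition is the coefficient of $P_{A_1}\otimes P_{A_2}$ in the coproduct of $P_A$. By duality this is the coefficient of $Q_{A_1\cup A_2}$ in $Q_{A_1}Q_{A_2}$. It equals $1$, because the $Q_\lambda$ are unitriangular in the products $q_\lambda$ \cite[III.8]{Mac}. So the intersection is not empty.

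\emph{Step 4: smoothing.} Let $Z$ be a component of $\overline T\cap\Omega$ through the point just found. Then $\dim Z\ge\dim T-c(A)$. By Step 1, the part of $Z$ over $\Delta$ maps to a locus of dimension at most $\dim\Delta-c(A)$, and it lies in the open cell of $\Omega$. Its fibres over $\Delta$ are projective and this cell is affine, so the fibres are finite. Each equation of $\Delta$ must therefore lower the dimension of $Z$, and so none of them vanishes on $Z$. A general point of $Z$ is thus a smooth curve. By (E1), its theta-characteristic has type exactly $S_A$.
\end{proof}

We start the construction with subcanonical points. Their degeneration to chains of elliptic curves goes back to Bullock \cite{Bu}.

\begin{lemma}\label{lem:hooks}
The pairs $(a+1,\{a\})$ for $a\ge0$, and the pair $(3,\{0,2\})$, are realized.
\end{lemma}

\begin{proof}
We use Proposition~\ref{prop:glue}(2) with $X$ elliptic. To pass from $(a,\{a-1\})$ to $(a+1,\{a\})$, take $z$ of order $2a$ and $M=az$. Its indices in $[-a-1,a+1]$ are $\pm a$. No line bundle has more than two indices in $[-a,a]$. Having two forces $z$ to be torsion and leaves finitely many choices for the line bundle. To pass from $(2,\{1\})$ to $(3,\{0,2\})$, take $z$ of order $2$ and $M=\OO_X$. Its indices in $[-3,3]$ are $0,\pm2$, and the same reasoning applies.
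\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We first show that $(g,\{0,\dots,r\})$ is realized. Call $\sum_{a\in A}(a+1)-g$ the \emph{saving} of a pair $(g,A)$. Savings add up under Proposition~\ref{prop:glue}(1). By Lemma~\ref{lem:hooks}, every set is realized with saving $0$, and $\{0,2\}$ is also realized with saving $1$. We need to realize $\{0,\dots,r\}$ with saving $\binom{r+2}{2}-g$, which lies between $0$ and $(\frac13-\varepsilon)r^2+O(r)$.

Fix $h\ge2$ and put $s=3h-2$. Choose rapidly increasing positive integers $b_1,\dots,b_s$ with $b_i\equiv i\pmod s$, and put $B_t=\{t+b_1,\dots,t+b_s\}$. There is $t_0$ such that $B_t$ satisfies the hypotheses of Proposition~\ref{prop:piece}, case (T), for all $t\ge t_0$.

The resulting piece satisfies the hypotheses of Proposition~\ref{prop:glue}(2) with $A_1=B_{t-1}$, $A=B_t$ and $c=s$. Indeed, by (b) and (c) the maximum of $w_I$ is $2s$, and it is attained only on $M+\ZZ z$. To check the dimension, decompose the tangent space to all quadruples as $T\mathcal B\oplus H^1(\OO_X)$. By Serre duality, the equations $M'\pm j_iz\in\Theta$ have differentials $(\alpha_i,\pm\omega_i)$ at $M'=M$. By (a), the $\alpha_i$ are independent and the $\omega_i$ span $H^0(K_X)$. So these equations cut out a locus of dimension at most $3h-1-s$.

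Starting from $B_{t-m}$ and adding $m$ such pieces, we realize $B_t$ with saving $(2h-2)m$, for any $0\le m\le t-t_0$. The sets $B_t$ with $s\mid t$ are pairwise disjoint.

Set aside $\{0,2\}$. Set aside also one fixed set, disjoint from it, which is obtained from the same construction in genus $2$ and allows all savings $0,2,\dots,2h-2$. Then take all the $B_t\subset\{0,\dots,r\}$ with $s\mid t$ and $t\ge t_0$ that avoid these two sets, and treat the remaining elements as singletons. Their union is realized with every saving from $0$ up to
\[(2h-2)\frac{r^2}{2s}-O_h(r)=\frac{h-1}{3h-2}\,r^2-O_h(r).\]
This is enough if first $h$ and then $r$ are large.

Let $(C,q)$ realize $(g,\{0,\dots,r\})$. This type has weight $n^2$, and every line bundle of degree $g-1$ with $n$ sections has weight at least $n^2$. So by (E2), every component of $\BN$ through $[C]$ has codimension at least $\binom{r+1}{2}$. By Harris' bound \cite{H}, some component of $T^r_g\subset\BN$ through $[C]$ has codimension at most $\binom{r+1}{2}$. This is the required component.

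For the second assertion, take a chain of $g$ elliptic curves with every $z_\nu$ of order $3$. On its deformation space, the condition $3p\sim3q$ is given by $g$ equations, which are independent already on the space of chains. So the chain is a limit of smooth curves with a $g^1_3$. These lie in $\BN$, since $3r\le g-1$. For any theta-characteristics $M_\nu$ on the components we have $h^0(M_\nu+z_\nu)=0$. By \eqref{eq:chain} with $n=2$ and $j=1$, no smooth curve near the chain has a theta-characteristic with two sections.
\end{proof}

\section{Reducible Brill--Noether loci}

Fix $h$ and $j_1,\dots,j_s$ as in case (N) or (P) of Proposition~\ref{prop:piece}. Implied constants in this section depend only on these choices, and not on $k$. In case (P) we take $k$ large with $k\equiv1\pmod{R!}$, and we call such $k$ \emph{admissible}.

Twisting $M$ by multiples of $z$ translates its indices. So the piece $X$ of Proposition~\ref{prop:piece} can raise all elements of any translate of $\{j_1,\dots,j_s\}$. We also use elliptic curves, with $z$ of infinite order in case (N) and of order $k$ in case (P). Such a curve can raise any one element $i$ of a finite set that does not contain $i+1$. In case (P) this requires the diameter of the set to be less than $k-1$. An elliptic curve with a general $M$ raises nothing, and we call it \emph{idle}.

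Start with $s$ consecutive integers. Spread them into a translate of $\{j_1,\dots,j_s\}$ with elliptic curves, then use $m$ copies of $X$, and finish with elliptic curves. For any $0\le m\le b-O(1)$ we can raise all $s$ integers by $b$ in this way, keeping the diameter bounded. We call the resulting chain a \emph{band}. It has genus $sb-(s-h)m$. Bands and elliptic curves can be concatenated to raise any number of consecutive integers by $b$, starting with the largest ones.

\begin{lemma}\label{lem:smooth}
Let $C_0$ be such a chain, of genus $g$, which raises $\{-a,\dots,-1\}$ by $b\ge a$ and has $e$ idle components. Then $C_0$ is in the closure of an irreducible subvariety of $\M_{g,2}$ whose general curve has a $g^{a-1}_{g-1+a-b}$ unramified at $q$. In case (P) we can arrange that $kp\sim kq$ on this subvariety, and that its codimension is at most $ab+e$.
\end{lemma}

\begin{proof}
Let $S_\nu$ be the set reached after $\nu$ components. Let $g'_\nu$ and $g''_\nu$ be the genera of the parts of the chain before and after $X_\nu$. On $X_\nu$, take the span of the $\phi_i$, $i\in S_{\nu-1}$, in
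\[H^0\bigl(M_\nu(g'_\nu p_\nu+(g''_\nu+a-b)q_\nu)\bigr).\]
By \eqref{eq:phi}, these spaces form a refined limit $g^{a-1}_{g-1+a-b}$ that is unramified at $p$ and $q$. By \cite[Theorem~3.3]{EH86}, every component of the space of limit series over a versal deformation of $C_0$ has dimension at least $3g-1+g-ab$. In case (P) we also impose the $g$ equations $kp\sim kq$. On chains, these say that $kz_\nu=0$ for all $\nu$.

A nearby limit series on a chain has the same vanishing sequences at the nodes and marked points. So for each $i\in S_{\nu-1}$, its $\nu$-th aspect contains a section with orders at least those in \eqref{eq:phi}. By semicontinuity these sections are unique and span the aspect. Thus the series is determined by the line bundles $M_\nu$, and these satisfy the $ab$ equations $M_\nu+(i+1)z_\nu\in\Theta$ given by the raisings. By Proposition~\ref{prop:piece}(a), and trivially on the elliptic components, these equations are independent. In case (P) they remain so together with the torsion conditions.

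The space of limit series therefore meets the locus of chains in the smallest possible dimension. As in Step 4 above, a component through our point contains series on smooth curves. Its fibre over $C_0$ has dimension at most $e$, because the conormal lines in (a) span. This gives the bound on the codimension.
\end{proof}

\begin{prop}\label{prop:expected}
If $r$ is large in terms of $\varepsilon$ and $(\frac14+\varepsilon)r^2\le g\le\frac23r^2$, then $\BN$ has a component of the expected codimension $n^2-g$.
\end{prop}

\begin{proof}
We use case (N) with $a=b=n$ and no idle curves. A piece of genus $h$ lowers the genus of the chain by $3h-2$, and one of genus $h+1$ lowers it by the coprime number $3h+1$. We use one band with pieces of genus $h+1$, and as many bands as possible with pieces of genus $h$. This gives every genus from $\frac{h}{4h-2}n^2+O(n)$ to $n^2-O(1)$. For large $h$, that includes $g$.

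By Lemma~\ref{lem:smooth}, the chain is a limit of curves in some component $Z$ of $\BN$. Summing \eqref{eq:chain} over $I=\{j:|j|<n\}$ gives $\sum w_I(M'_\nu)\ge n^2$. By (b) and (c), $w_I$ is at most $s$ on a piece. It is at most $1$ on an elliptic curve, and these bounds add up to $n^2$. So on any nearby chain that satisfies \eqref{eq:chain}, equality holds on each component.

On a piece, the line bundle is then close to a twist of $M$ or of $K-M$, and it retains all $s$ indices. By (a) this imposes $s-h$ conditions on $(X,p,q)$. Lemma~\ref{lem:codim} gives $\codim Z\ge n^2-g$, and equality holds by \cite{St}.
\end{proof}

\begin{prop}\label{prop:periodic}
In case (P), let $k$ be admissible with $g\le nk\le(3-\frac2h)g-O(1)$. Then $\BN$ has a component $Z_k$ with
\[nk-g-\tfrac12k^2-O(1)\le\codim Z_k\le nk+O(1).\]
If $h=2$, we also have $\codim Z_k\ge nk-4k^2-O(1)$.
\end{prop}

\begin{proof}
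Take a single band, with $a=s$ and $b=s+\lceil nk/s\rceil$, that contains $m=\lceil(sb-g)/(s-h)\rceil$ copies of $X$. The upper bound on $nk$ ensures that $m\le b-O(1)$. Add fewer than $s$ idle curves to reach genus $g$. Put
\[U=g+(s-h)m=nk+O(1).\]

On a curve given by Lemma~\ref{lem:smooth}, let $V\subset H^0(L)$ be the linear series, and let $f$ be a function with divisor $kp-kq$. The spaces $f^iV$ with $0\le ik\le b-s$ are independent in $H^0(L((b-s)q))$, as their orders at $q$ show. So $L((b-s)q)$ is a line bundle of degree $g-1$ with at least $n$ sections. Let $Z_k$ be a component of $\BN$ that contains this family of curves. Then $\codim Z_k\le nk+O(1)$.

For the lower bounds we use Lemma~\ref{lem:codim}. First sum \eqref{eq:chain} over the period $I=\{j:|j|<k/2\}$. This gives $\sum w_I(M'_\nu)\ge nk-k^2/4$. The maximum of $w_I$ is $s$ on a piece and $1$ on an elliptic curve, and these maxima add up to $U$. So the total deficit is at most $k^2/4+O(1)$.

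A piece with deficit $\delta$ is subject to at least $s-h-2\delta$ conditions. If $\delta\ge h$ this is clear, because $s-h=2h-2$. If $\delta<h$, then by (c) the line bundle is close to a twist of $M$ or of $K-M$. It satisfies $s-\delta$ of the independent equations in (a), which imposes at least $s-\delta-h$ conditions on $(X,p,q)$. Adding over the pieces gives the first lower bound.

Now let $h=2$, so that $s=4$, and sum \eqref{eq:chain} over the two periods $-k\le j<k$. The sum is at least $2nk-k^2$, while its maximum is $2U$. So all but $k^2+O(1)$ of the components have deficit zero. On an elliptic curve, deficit zero forces $kz=0$, which is one condition.

On a piece, deficit zero means that $M'$ and $M'+kz$ satisfy the same four equations, and that both are close to the same twist of $M$ or of $K-M$. Since the conormal lines span, these equations have locally at most one solution on a given $(X,p,q)$. So again $kz=0$. By (a), the piece then moves in a family of dimension one, which means four conditions. Hence $\codim Z_k\ge U-4k^2-O(1)$.
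\end{proof}

As in \cite[Appendix~A]{P} and \cite{HT}, we compare these components with loci of curves of small gonality.

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $C$ is large, the hypothesis forces $r$ to be large. The hyperelliptic locus lies in $\BN$, so some component has codimension at most $g-2$.

Suppose that $Cr\le g\le n^2/5$. Take $h=40$ and an admissible $k$ with $2.9g\le nk\le2.92g$. This is possible when $C$ is large. Then $k^2/2\le0.86g$, and Proposition~\ref{prop:periodic} gives $\codim Z_k\ge1.04g-O(1)>g-2$. So $\BN$ is reducible. The range $n^2/5\le g\le\binom{r+2}{2}$ is covered by Theorem~\ref{thm1}.

Now suppose that $\binom n2\le g\le\binom{r+2}{2}+\frac r{12}$. By \cite[Proposition~2.5]{AHL}, $\BN$ contains the $\kappa$-gonal locus, where
\[\kappa=2n+\bigl\lfloor-2\sqrt{n^2-g}\bigr\rfloor\ge(2-\sqrt2)n-O(1).\]
That locus has codimension $g-2\kappa+2$. Since $2(2-\sqrt2)>\frac76$ and $2g-n^2\le\frac76n$, this codimension is less than $n^2-g$. With Proposition~\ref{prop:expected}, this proves reducibility in the remaining range.

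Finally, let $(\frac14+\varepsilon)r^2\le g<\binom{r+2}{2}$. Theorem~\ref{thm1} and Proposition~\ref{prop:expected} give components of codimensions $\binom n2<n^2-g$. There is also a component of codimension less than $\binom n2$. For $g<\binom n2$ we take one containing the hyperelliptic locus. Otherwise we take one containing the $\kappa$-gonal locus, using $2\kappa-2>n>g-\binom n2$.
\end{proof}

\section{Brill--Noether loci with many components}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The locus $\BN$ contains the hyperelliptic curves, so it is not empty. We may therefore assume that $g/n$ and $n^2/g$ are both large. Apply Proposition~\ref{prop:periodic} with $h=2$. For each admissible $k$ between $g/n$ and $1.9g/n$ we get a component $Z_k$ with
\[|\codim Z_k-nk|\le15g^2/n^2+O(1).\]
Hence there is an absolute constant $C_1$ such that $Z_k$ and $Z_{k'}$ have different dimensions whenever $|k-k'|\ge C_1(1+g^2/n^3)$. The admissible integers form a fixed arithmetic progression. So the number of different dimensions is at least a constant multiple of
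\[\frac{g/n}{1+g^2/n^3}\ge\frac12\min\Bigl(\frac gn,\frac{n^2}{g}\Bigr).\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHL} Auel, A., Haburcak, R., Larson, H.: Maximal Brill--Noether loci via the gonality stratification. Michigan Math. J., to appear.

\bibitem{B1} Benzo, L.: Components of moduli spaces of spin curves with the expected codimension. Math. Ann. \textbf{363}, 385--392, 2015.

\bibitem{B2} Benzo, L.: Components of moduli spaces of spin curves with the expected codimension II. arXiv:1502.05262.

\bibitem{BH} Bud, A., Haburcak, R.: Pointed Hurwitz--Brill--Noether theory. arXiv:2610.38023.

\bibitem{Bu} Bullock, E.: Subcanonical points on algebraic curves. Trans. Amer. Math. Soc. \textbf{365}, 99--122, 2013.

\bibitem{EH86} Eisenbud, D., Harris, J.: Limit linear series: basic theory. Invent. Math. \textbf{85}, 337--371, 1986.

\bibitem{EH89} Eisenbud, D., Harris, J.: Irreducibility of some families of linear series with Brill--Noether number $-1$. Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22}, 33--53, 1989.

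\bibitem{F} Farkas, G.: Gaussian maps, Gieseker--Petri loci and large theta-characteristics. J. Reine Angew. Math. \textbf{581}, 151--173, 2005.

\bibitem{Gao} Gao, Z.: Mixed Ax--Schanuel for the universal abelian varieties and some applications. Compos. Math. \textbf{156}, 2263--2297, 2020.

\bibitem{GK} Grushevsky, S., Krichever, I.: The universal Whitham hierarchy and the geometry of the moduli space of pointed Riemann surfaces. Surv. Differ. Geom. \textbf{14}, 111--129, 2009.

\bibitem{HT} Haburcak, R., Teixidor i Bigas, M.: Some reducible and irreducible Brill--Noether loci. arXiv preprint, March 2025.

\bibitem{H} Harris, J.: Theta-characteristics on algebraic curves. Trans. Amer. Math. Soc. \textbf{271}, 611--638, 1982.

\bibitem{Mac} Macdonald, I. G.: Symmetric functions and Hall polynomials, second edition. Oxford University Press, 1995.

\bibitem{Mum} Mumford, D.: Theta characteristics of an algebraic curve. Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4}, 181--192, 1971.

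\bibitem{P} Pflueger, N.: Linear series with $\rho<0$ via thrifty Lego building. J. Reine Angew. Math. \textbf{797}, 193--228, 2023.

\bibitem{Pr} Pragacz, P.: Algebro-geometric applications of Schur $S$- and $Q$-polynomials. In: Topics in invariant theory, Lecture Notes in Math. \textbf{1478}, 130--191. Springer, 1991.

\bibitem{St} Steffen, F.: A generalized principal ideal theorem with an application to Brill--Noether theory. Invent. Math. \textbf{132}, 73--89, 1998.

\bibitem{Vogt} Vogt, I.: Recent advances in Brill--Noether theory and the geometry of Brill--Noether curves. arXiv:2602.03660.

\bibitem{Z} Zilber, B.: Exponential sums equations and the Schanuel conjecture. J. London Math. Soc. (2) \textbf{65}, 27--44, 2002.

\end{thebibliography}

\end{document}
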